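\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal factorizations and Rota-Baxter operators]{Optimal factorizations of positive matrices, Rota-Baxter operators and complex structures on unitary groups}
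\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cholesky factor and the square root of a positive $n\times n$ matrix amplify relative errors in the operator norm by a factor of order $\log n$. We first prove that this loss cannot be avoided: every way of writing positive matrices as $p=s(p)^*s(p)$, with factors of any size, has condition number at least $\frac1\pi\log n-O(\log\log n)$. The constant $\frac1\pi$ is sharp. We then show that a unital $C^*$-algebra admits a factorization with finite condition number if and only if it is subhomogeneous. Finally we apply this to Rota-Baxter operators and the modified classical Yang-Baxter equation. In particular, the unitary group of a $C^*$-algebra that is not subhomogeneous has no left invariant complex structure, and we determine exactly which von Neumann algebras have one.
\end{abstract}

\keywords{Cholesky factorization, condition number, Thompson metric, Rota-Baxter operator, invariant complex structure}
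\subjclass[2020]{15A23, 15A60, 17B38, 22E65, 46L05}

\maketitle

\tableofcontents

\section{Introduction}

A positive definite matrix $p$ can be written as $p=s^*s$ in many ways, since $s$ is determined only up to a unitary matrix. The classical choices are the Cholesky factor and the square root. They correspond to the Iwasawa and Cartan decompositions of $GL_n(\CC)$, and their perturbation theory is well developed \cite{Bh}. In the operator norm, neither is stable uniformly in the dimension. A relative error $\varepsilon$ in $p$ may produce a relative error of order $\varepsilon\log n$ in the factor; see Drma\v{c}, Omladi\v{c} and Veseli\'c \cite{DOV} and Edelman and Mascarenhas \cite{EM} for the Cholesky factor, and Mathias \cite{Ma2} for the square root. The logarithm comes from triangular truncation, whose norm is of order $\log n$ by Kwapie\'n and Pe{\l}czy\'nski \cite{KP}, and is asymptotic to $\frac1\pi\log n$ by \cite{ACN,Ma1}.

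The same truncation appears in Lie theory. Decompositions of a Lie algebra into two subalgebras give Rota-Baxter operators of weight $1$, or equivalently solutions of the modified classical Yang-Baxter equation \cite{STS}. For the Iwasawa decomposition, this solution underlies the standard Poisson Lie structure on a compact group \cite{LW}. After a change on the maximal torus, it also gives Samelson's left invariant complex structures on compact groups of even dimension \cite{Sa}. De la Harpe \cite{dlH} raised the problem of Iwasawa decompositions for groups of operators, and Belti\c{t}\u{a} \cite{Be} constructed them for the Schatten ideals with exponent strictly between $1$ and $\infty$, where triangular truncation is bounded. Its unboundedness in other norms obstructs the standard construction of Banach Manin triples, as discussed by Tumpach \cite{Tu}.

These obstructions concern particular factorizations. They leave open the question whether the logarithm belongs to the problem or only to the method. One could choose the factor by a pivoting rule, by a nonlinear rule with no algebraic structure, or in a larger space. There is no obstruction for a single pair of matrices (Remark \ref{rmk:pair}), and we know of no earlier lower bound, growing with $n$, that holds for all choices. The main purpose of this paper is to settle this question, with the sharp constant. We prove that the condition number of an arbitrary factorization $s$ of order $n\geq3$ satisfies
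\[
\kappa(s)\geq\frac1\pi\big(\log n-12\log\log n-12\big),
\]
whereas both classical factorizations satisfy $\kappa(s)\leq\frac1\pi\log n+2$. So they are asymptotically optimal. The second order term is not determined here.

The bound passes to $C^*$-algebras, with $n$ the dimension of an irreducible representation. Since it assumes no algebraic structure, it rules out all solutions of the Yang-Baxter equation of Iwasawa type at once. As a result, Samelson's theorem fails for the unitary group of an infinite dimensional Hilbert space, of a $\mathrm{II}_1$ factor, and of every unital $C^*$-algebra that is not subhomogeneous.

The proof uses two classical ideas. Averaging a map into a Hilbert space over an amenable group to make it equivariant goes back to Aharoni, Maurey and Mityagin \cite{AMM} and to Gromov, see \cite{CTV}. We apply it to the triangular group. The other is Mautner's phenomenon \cite{Mau}, which we use in a quantitative form. What makes it applicable is that the operator norm of a diagonal matrix is the maximum of its entries. This forces each basis vector to be almost invariant under almost all diagonal directions, and then the averaged factorization has to imitate the Cholesky factorization on a large submatrix.

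We proceed as follows. Section \ref{sec:mat} attaches a unitary representation to a factorization (Proposition \ref{pro:rep}) and proves the lower bound (Theorem \ref{thm:main}). Section \ref{sec:alg} extends it to real matrices and to $C^*$-algebras (Corollary \ref{cor:real} and Theorem \ref{thm:alg}). Section \ref{sec:rb} treats Rota-Baxter operators (Theorem \ref{thm:rb}) and complex structures (Corollary \ref{cor:cx} and Theorem \ref{thm:vn}).

\section{Factorizations of positive matrices and unitary representations}\label{sec:mat}

In this section, we determine the asymptotically best condition number of a factorization of positive $n\times n$ matrices.

\subsection{Preliminaries on condition numbers}

All norms of matrices and operators are operator norms, and $\log$ is the natural logarithm. Let $M_n$ be the algebra of complex $n\times n$ matrices, with matrix units $E_{jk}$, and let $P_n$ be the cone of positive definite matrices. Relative errors in $P_n$ are measured by the {\bf Thompson metric} \cite{Th}
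\begin{equation}\label{eq:d}
d(p,q)=\|\log(p^{-1/2}qp^{-1/2})\|=\min\{t\geq0:\ e^{-t}p\leq q\leq e^tp\}.
\end{equation}
It induces the norm topology and is invariant under $p\mapsto g^*pg$ for invertible $g$. For fixed $p$ and $q\to p$ we have
\begin{equation}\label{eq:dloc}
d(p,q)=\|p^{-1/2}(q-p)p^{-1/2}\|+o(\|q-p\|).
\end{equation}

\begin{defi}\label{defi:fac}
A {\bf factorization of order $n$} is a map $s:P_n\to\Hom(\CC^n,H)$, where $H$ is any Hilbert space, such that $s(p)^*s(p)=p$ for all $p\in P_n$. Its {\bf condition number} is
\begin{equation}\label{eq:kappa}
\kappa(s)=\sup_{p}\ \limsup_{q\to p}\frac{\|(s(q)-s(p))p^{-1/2}\|}{d(p,q)}\in[0,\infty].
\end{equation}
\end{defi}

No regularity is assumed. By the polar decomposition, $p^{-1/2}$ may be replaced in the numerator by $g^{-1}$ for any $g\in GL_n(\CC)$ with $g^*g=p$. In particular, if $H=\CC^n$, the numerator is the relative error $\|s(q)s(p)^{-1}-1\|$.

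Let $\T_n$ be the group of upper triangular matrices with positive diagonal entries. Its Lie algebra $\ft_n$ consists of the upper triangular matrices with real diagonal entries. The {\bf Cholesky factorization} is the unique factorization with values in $\T_n$. For $y\in M_n$, write $y=y_-+y_0+y_+$ for the strictly lower triangular, diagonal and strictly upper triangular parts. The following upper bounds are essentially known \cite{ACN,DOV,Ma1,Ma2}. We include a proof to fix the constants.

\begin{pro}\label{pro:upper}
For all $y\in M_n$, we have
\begin{equation}\label{eq:trunc}
\|y_+-y_-\|\leq\frac2\pi(\log n+2)\|y\|.
\end{equation}
The Cholesky factorization and the square root both have condition number at most $\frac1\pi\log n+2$.
\end{pro}

\begin{proof}
Put $\theta_l=(2l-1)\pi/n$ for $1\leq l\leq n$. The functions $r\mapsto e^{\ii r\theta_l}$ form an orthogonal basis on $\{0,\dots,n-1\}$ and change sign under $r\mapsto r-n$. Since $\sum_{r=1}^{n-1}e^{-\ii r\theta_l}=-\ii\cot(\theta_l/2)$, we get
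\[
\sgn(r)=-\frac{\ii}{n}\sum_{l=1}^n\cot(\theta_l/2)\,e^{\ii r\theta_l},\quad |r|<n.
\]
Multiplying the $(j,k)$ entry of $y$ by $e^{\ii(k-j)\theta_l}$ for all $j,k$ is a unitary conjugation. So \eqref{eq:trunc} follows from
\[
\frac1n\sum_{l=1}^n|\cot(\theta_l/2)|\leq\frac4\pi\sum_{1\leq l\leq n/2}\frac1{2l-1}\leq\frac2\pi(\log n+2).
\]
Hence the map $\tau(y)=y_++\frac12y_0=\frac12y+\frac12(y_+-y_-)$ has norm at most $\frac1\pi\log n+2$.

Let $s$ be the Cholesky factorization. For $g=s(p)$, we have $s(q)s(p)^{-1}=s((g^*)^{-1}qg^{-1})$, and the derivative of $s$ at $1$ is the restriction of $\tau$ to Hermitian matrices. Thus $\kappa(s)\leq\|\tau\|$.

Now let $s(p)=p^{1/2}$. We may assume that $p$ is diagonal with entries $\lambda_j^2$, where $\lambda_j>0$. Let $\dot s$ be the derivative of $s$ at $p$ in the direction $\dot p=p^{1/2}yp^{1/2}$. From $\dot ss+s\dot s=\dot p$, we obtain
\[
(\dot s\,p^{-1/2})_{jk}=\frac{\lambda_j}{\lambda_j+\lambda_k}\,y_{jk}.
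\]
If $X_1,\dots,X_n$ are independent exponential random variables with rates $\lambda_1,\dots,\lambda_n$, then for $j\neq k$ the event $X_j<X_k$ has probability $\lambda_j/(\lambda_j+\lambda_k)$. So $y\mapsto\dot s\,p^{-1/2}$ is an average of the maps $\tau$ associated with reorderings of the basis. By \eqref{eq:dloc}, we again have $\kappa(s)\leq\|\tau\|$.
\end{proof}

\begin{rmk}\label{rmk:pair}
Given $p,q\in P_n$, take $a=p^{1/2}$ and $b=(p^{-1/2}qp^{-1/2})^{1/2}p^{1/2}$. Then $a^*a=p$, $b^*b=q$ and $\|ba^{-1}-1\|\leq e^{d(p,q)/2}-1$, for every $n$. So any loss comes from the need to make all the choices simultaneously.
\end{rmk}

\subsection{Factorizations and representations of the triangular group}

Every factorization with finite condition number gives rise to a unitary representation of $\T_n$.

\begin{pro}\label{pro:rep}
Let $s$ be a factorization of order $n$ with $L:=2\kappa(s)+1<\infty$. Then there are a unitary representation $\rho$ of $\T_n$ on a Hilbert space $\K$ and a linear isometry $W:\CC^n\to\K$ with the following properties.
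\begin{itemize}
\item[\rm(i)] For $w\in W\CC^n$, the map $c\mapsto\rho(c)w$ is differentiable at $1$. We denote its derivative, which is real linear, by $z\mapsto D(z)w$ for $z\in\ft_n$.
\item[\rm(ii)] For all $z\in\ft_n$, we have
\begin{equation}\label{eq:key}
\Big\|D(z)W-W\frac{z-z^*}{2}\Big\|\leq L\,\Big\|\frac{z+z^*}{2}\Big\|.
\end{equation}
\end{itemize}
\end{pro}

\begin{proof}
For $g\in GL_n(\CC)$, define
\[
F(g)=s(g^*g)g^{-1}:\CC^n\to H.
\]
Then $F(g)$ is an isometry, and $F(vg)=F(g)v^{-1}$ for unitary $v$. Let $x$ be Hermitian and put $p_t=g^*e^{2tx}g$. Then $d(p_0,p_t)=2|t|\,\|x\|$ and
\[
F(e^{tx}g)-F(g)=(s(p_t)-s(p_0))g^{-1}e^{-tx}+F(g)(e^{-tx}-1).
\]
Therefore
\[
\limsup_{t\to0}\frac{\|F(e^{tx}g)-F(g)\|}{|t|}\leq L\|x\|.
\]
As this holds for every $g$, the curve $t\mapsto F(e^{tx}g)$ has pointwise Lipschitz constant at most $L\|x\|$ at every point of $\RR$. Hence it is Lipschitz with that constant, and
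\begin{equation}\label{eq:F}
\|F(e^xg)-F(g)\|\leq L\|x\|.
\end{equation}

The group $\T_n$ is solvable, so there is a left invariant mean $\mu$ on $\ell^\infty(\T_n)$. Equip the space of bounded functions $\T_n\to H$ with the semi-inner product
\[
\langle f,f'\rangle=\mu\big(b\mapsto\langle f(b),f'(b)\rangle\big),
\]
and let $\K$ be the associated Hilbert space. The formula $(\rho(c)f)(b)=f(c^{-1}b)$ defines a unitary representation of the abstract group $\T_n$ on $\K$. Let $W\xi$ be the class of the function $b\mapsto F(b)\xi$. Then $W$ is an isometry.

Let $c=v|c|$ be the polar decomposition of $c\in\T_n$. Since $F(cb)v=F(|c|b)$, the estimate \eqref{eq:F} gives $\|\rho(c^{-1})Wv-W\|\leq L\|\log|c|\|$. That is,
\begin{equation}\label{eq:global}
\|\rho(c)W-Wv\|\leq L\,\|\log|c|\|.
\end{equation}
The polar decomposition is smooth, so $\|\rho(c)W-W\|=O(\|c-1\|)$ as $c\to1$. Since $\rho$ is unitary, the orbit map $c\mapsto\rho(c)w$ of $w\in W\CC^n$ is locally Lipschitz. A Lipschitz map from an open subset of $\RR^N$ to a Hilbert space is differentiable almost everywhere, by Rademacher's theorem; see \cite[Chapter 6]{BL}. If the orbit map is differentiable at $c_0$, then $\rho(c)w=\rho(c_0)^{-1}\rho(c_0c)w$ is differentiable at $c=1$. This proves (i).

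For $c=e^{tz}$, we have
\[
\log|c|=t\,\frac{z+z^*}2+O(t^2),\qquad v=1+t\,\frac{z-z^*}2+O(t^2).
\]
Dividing \eqref{eq:global} by $|t|$ and letting $t\to0$, we obtain (ii).
\end{proof}

For $w,w'\in W\CC^n$ and $z\in\ft_n$, the curve $t\mapsto\rho(e^{tz})w$ has derivative $\rho(e^{tz})D(z)w$. Consequently,
\begin{equation}\label{eq:basic}
\|\rho(e^{tz})w-w\|\leq|t|\,\|D(z)w\|,\qquad\langle D(z)w,w'\rangle=-\langle w,D(z)w'\rangle.
\end{equation}

\subsection{Asymptotic optimality of the Cholesky factorization}

We keep the notation of Proposition \ref{pro:rep} and write $w_j=We_j$, where $e_1,\dots,e_n$ is the standard basis. The following lemma is a quantitative form of Mautner's argument.

\begin{lem}\label{lem:mautner}
Let $R\geq L$ and $j<k$. If $\|D(E_{kk})w_j\|\leq R^{-5}$, then
\[
|\langle D(\ii E_{jk})w_j,w_k\rangle|=|\langle D(\ii E_{jk})w_k,w_j\rangle|\leq\frac4R.
\]
\end{lem}

\begin{proof}
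The equality follows from \eqref{eq:basic}. Put $z=\ii E_{jk}$ and $h=E_{kk}$. Since $\|z\pm z^*\|=1$ and $R\geq L\geq1$, the estimate \eqref{eq:key} gives $\|D(z)W\|\leq R$.

Let $r>0$ and $t\geq0$. We have $e^{rz}=e^{-th}\exp(re^{-t}z)e^{th}$, so by \eqref{eq:basic},
\begin{align*}
\|\rho(e^{rz})w_j-w_j\|&\leq2\|\rho(e^{th})w_j-w_j\|+\|\rho(\exp(re^{-t}z))w_j-w_j\|\\
&\leq2tR^{-5}+Rre^{-t}.
\end{align*}
On the other hand,
\[
\langle\rho(e^{rz})w_j-w_j,w_k\rangle=\int_0^r\langle D(z)w_j,\rho(e^{-uz})w_k\rangle\,du,
\]
which differs from $r\langle D(z)w_j,w_k\rangle$ by at most $R^2r^2/2$. Therefore,
\[
|\langle D(z)w_j,w_k\rangle|\leq\frac{2t}{rR^5}+Re^{-t}+\frac{R^2r}2.
\]
Take $r=R^{-3}$ and $t=2\log R\leq R$. The three terms are at most $2/R$, $1/R$ and $1/(2R)$, respectively.
\end{proof}

Next we show that the hypothesis of the lemma holds on a large set of indices.

\begin{lem}\label{lem:subset}
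Let $R\geq L$. There are indices $j_1<\dots<j_m$ with $m\geq n/(2R^{12})$ such that
\[
\|D(E_{j_bj_b})w_{j_a}\|\leq R^{-5},\quad\forall\,a<b.
\]
\end{lem}

\begin{proof}
For all signs $\epsilon_k=\pm1$, applying \eqref{eq:key} to $z=\sum_k\epsilon_kE_{kk}$ gives $\|\sum_k\epsilon_kD(E_{kk})w_j\|\leq L$. Squaring and averaging over the signs, we get
\[
\sum_{k=1}^n\|D(E_{kk})w_j\|^2\leq L^2\leq R^2.
\]
So for each $j$, at most $R^{12}$ indices $k$ satisfy $\|D(E_{kk})w_j\|>R^{-5}$. Select the smallest available index $j$, discard it together with these indices $k$, and repeat. Each step discards at most $R^{12}+1\leq2R^{12}$ indices.
\end{proof}

Now we can prove the main result.

\begin{thm}\label{thm:main}
For $n\geq3$, every factorization $s$ of order $n$ satisfies
\begin{equation}\label{eq:main}
\kappa(s)\geq\frac1\pi\big(\log n-12\log\log n-12\big).
\end{equation}
Consequently, the infimum of the condition numbers of all factorizations of order $n$ is $\frac1\pi\log n+O(\log\log n)$.
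\end{thm}

\begin{proof}
Put $R=\log n>1$ and $L=2\kappa(s)+1$. Since $\frac12\leq\frac2\pi$, it suffices to prove that
\begin{equation}\label{eq:goal}
L\geq\frac2\pi(R-12\log R-10).
\end{equation}
This is clear if $L>R$, so assume that $L\leq R$. Take $\rho$ and $W$ from Proposition \ref{pro:rep}, and $j_1<\dots<j_m$ from Lemma \ref{lem:subset}. For signs $\epsilon_1,\dots,\epsilon_m$, define
\[
z=\sum_{a<b}\frac{2\epsilon_a\epsilon_b}{\pi(b-a)}\,\ii E_{j_aj_b}\in\ft_n,\qquad\xi=\frac1{\sqrt m}\sum_{a}\epsilon_ae_{j_a}.
\]
For $a\neq b$, the $(j_a,j_b)$ entries of $(z+z^*)/2$ and $(z-z^*)/2$ are
\[
\frac{\ii\epsilon_a\epsilon_b}{\pi(b-a)}\qquad\text{and}\qquad\frac{\ii\epsilon_a\epsilon_b}{\pi|b-a|},
\]
respectively, and all other entries vanish. By Hilbert's inequality, the matrix with entries $1/(b-a)$ off the diagonal and $0$ on it has norm at most $\pi$. Hence $\|(z+z^*)/2\|\leq1$. Moreover,
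\[
\Big\langle\frac{z-z^*}2\xi,\xi\Big\rangle=\ii\gamma,\qquad\gamma:=\frac1m\sum_{a<b}\frac2{\pi(b-a)}=\frac2\pi\sum_{r=2}^m\frac1r.
\]
Since $W$ is an isometry and $\|\xi\|=1$, the estimate \eqref{eq:key} yields
\begin{equation}\label{eq:test}
|\langle D(z)W\xi,W\xi\rangle-\ii\gamma|\leq L
\end{equation}
for every choice of signs.

We average over the signs. For $a\neq b$, the mean of $\epsilon_a\epsilon_b\epsilon_{a'}\epsilon_{b'}$ vanishes unless $\{a',b'\}=\{a,b\}$. So the mean of $\langle D(z)W\xi,W\xi\rangle$ equals
\[
\frac1m\sum_{a<b}\frac2{\pi(b-a)}\Big(\langle D(\ii E_{j_aj_b})w_{j_a},w_{j_b}\rangle+\langle D(\ii E_{j_aj_b})w_{j_b},w_{j_a}\rangle\Big).
\]
By Lemma \ref{lem:mautner}, its absolute value is at most $8\gamma/R$. Thus \eqref{eq:test} gives $L\geq\gamma-8\gamma/R$. Finally,
\[
\frac2\pi(\log m-1)\leq\gamma\leq\frac2\pi R,\qquad\log m\geq R-12\log R-1,
\]
and \eqref{eq:goal} follows. The last assertion follows from Proposition \ref{pro:upper}.
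\end{proof}

\begin{ex}
The freedom in the choice of $H$ covers randomized constructions. Let $(X_p)_{p\in P_n}$ be random vectors on one probability space $\Omega$, with $\mathbb E(X_pX_p^*)=p$. They could be Gaussian, for instance. Then $s(p)\xi=X_p^*\xi\in L^2(\Omega)$ is a factorization. If
\[
\mathbb E|(X_q-X_p)^*\xi|^2\leq K^2\,d(p,q)^2\;\mathbb E|X_p^*\xi|^2
\]
for all $\xi$ and all $p,q$ with $d(p,q)\leq1$, then $K$ is at least the right hand side of \eqref{eq:main}.
\end{ex}

\section{Factorizations and subhomogeneous $C^*$-algebras}\label{sec:alg}

In this section, we transfer Theorem \ref{thm:main} along order preserving maps, first to real matrices and then to $C^*$-algebras.

Let $\A$ be a unital $C^*$-algebra and $P(\A)$ its cone of positive invertible elements. Formula \eqref{eq:d} defines the Thompson metric on $P(\A)$, and the properties listed after it remain true. We use the following observation twice. Let $\phi$ be a real linear map from the Hermitian $n\times n$ matrices to the self-adjoint part of $\A$, which preserves the order and sends $P_n$ into $P(\A)$. Let $\sigma$ be a unital $*$-representation of $\A$ on $H$, and let $V:\CC^n\to H$ be an isometry such that
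\begin{equation}\label{eq:phi}
\sigma(\phi(p))V=Vp,\quad\forall\,p\in P_n.
\end{equation}
Then by \eqref{eq:d} and \eqref{eq:phi},
\begin{equation}\label{eq:transfer}
d(\phi(p),\phi(q))\leq d(p,q),\qquad Vp^{-1/2}=\sigma(\phi(p)^{-1/2})V.
\end{equation}

Real factorizations and their condition numbers are defined as in Definition \ref{defi:fac}, with real symmetric matrices and a real Hilbert space.

\begin{cor}\label{cor:real}
The infimum of the condition numbers of all real factorizations of order $N$ is $\frac1\pi\log N+O(\log\log N)$.
\end{cor}

\begin{proof}
The upper bound follows from Proposition \ref{pro:upper}. Let $s$ be a real factorization of order $N\geq6$, and put $n=\lfloor N/2\rfloor$. For a Hermitian matrix $p=\alpha+\ii\beta\in M_n$ with $\alpha,\beta$ real, define
\[
\phi(p)=\begin{pmatrix}\alpha&-\beta\\ \beta&\alpha\end{pmatrix}\oplus\tr(p)1_{N-2n},\qquad V\xi=\frac1{\sqrt2}(\xi,-\ii\xi,0).
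\]
Then $\phi$ preserves the order, takes real values and satisfies $\phi(p)V=Vp$. After complexifying the values of $s$, which preserves operator norms, $s'(p)=s(\phi(p))V$ is a factorization of order $n$. By \eqref{eq:transfer}, we have $\kappa(s')\leq\kappa(s)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{defi}
A {\bf factorization of $\A$} is a map $s:P(\A)\to\A$ such that $s(p)^*s(p)=p$ for all $p$. Its condition number is defined by \eqref{eq:kappa}. We denote by $\kappa(\A)$ the infimum of these condition numbers.
\end{defi}

Let $n(\A)\in\{1,2,\dots,\infty\}$ be the supremum of the dimensions of the irreducible representations of $\A$. Recall that $\A$ is called {\bf subhomogeneous} if $n(\A)<\infty$.

\begin{thm}\label{thm:alg}
Let $\A$ be a unital $C^*$-algebra. Then $\kappa(\A)<\infty$ if and only if $\A$ is subhomogeneous. If $3\leq n=n(\A)<\infty$, then
\[
\frac1\pi\big(\log n-12\log\log n-12\big)\leq\kappa(\A)\leq\frac1\pi\log n+2.
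\]
\end{thm}

\begin{proof}
First suppose that $n=n(\A)<\infty$. The square root is differentiable on $P(\A)$, and it commutes with $*$-representations, as does its derivative. The norm of $\A$ is the supremum of the norms in the irreducible representations. So the bound for the derivative in the proof of Proposition \ref{pro:upper} holds in $\A$, and $\kappa(\A)\leq\frac1\pi\log n+2$.

Now let $\sigma$ be an irreducible representation on a Hilbert space $H$ of dimension at least $n\geq3$, and choose an isometry $V:\CC^n\to H$. By Kadison's transitivity theorem \cite[Theorem 5.4.3]{KR}, for each Hermitian $y\in M_n$ there is a self-adjoint $a\in\A$ with $\sigma(a)V=Vy$. Applying this to real and imaginary parts, we find $a_1,\dots,a_n\in\A$ such that
\[
\sigma(a_j)V=VE_{1j},\qquad\sigma(a_j^*)V=VE_{j1}.
\]
Put $e=\sum_ja_j^*a_j$ and define
\[
\phi(y)=\sum_{j,k}y_{jk}\,a_j^*a_k+\tr(y)(1-e)^2.
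\]
The map $\phi$ is positive. Since $\phi(1)\geq e+(1-e)^2\geq\frac34$, it sends $P_n$ into $P(\A)$. Since $\sigma(e)V=V$, it satisfies \eqref{eq:phi}.

For any factorization $s$ of $\A$, the map $s'(p)=\sigma(s(\phi(p)))V$ is a factorization of order $n$. By \eqref{eq:transfer},
\[
\|(s'(q)-s'(p))p^{-1/2}\|\leq\|(s(\phi(q))-s(\phi(p)))\phi(p)^{-1/2}\|,
\]
and $\kappa(s')\leq\kappa(s)$. Theorem \ref{thm:main} gives the lower bound. If $\A$ is not subhomogeneous, this applies to every $n$, and hence $\kappa(\A)=\infty$.
\end{proof}

\section{Rota-Baxter operators and complex structures on unitary groups}\label{sec:rb}

In this section, we show that Rota-Baxter operators of Iwasawa type give factorizations, and deduce that they exist only on subhomogeneous $C^*$-algebras. Then we classify the von Neumann algebras whose unitary groups have left invariant complex structures.

\subsection{Rota-Baxter operators and factorizations}

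Let $\A$ be a unital $C^*$-algebra, viewed as a Lie algebra under the commutator. Denote by $U(\A)$ its unitary group and by $\fu$ the Lie algebra of skew-adjoint elements, so that $\A=\fu\oplus\ii\fu$.

\begin{defi}
A {\bf Rota-Baxter operator of Iwasawa type} on $\A$ is a bounded complex linear map $B:\A\to\A$ such that, for all $x,y\in\A$,
\begin{align}
[Bx,By]&=B([Bx,y]+[x,By]+[x,y]),\label{eq:rb}\\
B(x^*)^*&=-x-Bx.\label{eq:real}
\end{align}
\end{defi}

The following dictionary is well known in finite dimensions; compare \cite{STS}.

\begin{pro}\label{pro:dict}
The formulas $J=-\ii(\id+2B)|_{\fu}$ and $\fb=\{Jx+\ii x:\ x\in\fu\}$ give bijections between
\begin{itemize}
\item[\rm(i)] Rota-Baxter operators $B$ of Iwasawa type on $\A$;
\item[\rm(ii)] bounded real linear maps $J:\fu\to\fu$ satisfying the modified classical Yang-Baxter equation
\begin{equation}\label{eq:ybe}
[Jx,Jy]-J([Jx,y]+[x,Jy])=[x,y],\quad\forall\,x,y\in\fu;
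\end{equation}
\item[\rm(iii)] closed real Lie subalgebras $\fb\subset\A$ such that $\A=\fu\oplus\fb$.
\end{itemize}
\end{pro}

\begin{proof}
Condition \eqref{eq:real} says that $J=-\ii(\id+2B)$ commutes with the involution, that is, $J$ preserves $\fu$. Expanding, we find that the left hand side of \eqref{eq:ybe} minus its right hand side is $-4$ times the corresponding difference in \eqref{eq:rb}. So (i) and (ii) correspond.

By the open mapping theorem, the closed real complements of $\fu$ are exactly the graphs $\{Jx+\ii x\}$ of bounded maps $J:\fu\to\fu$. Since
\[
[Jx+\ii x,Jy+\ii y]=[Jx,Jy]-[x,y]+\ii([Jx,y]+[x,Jy]),
\]
the graph is a subalgebra if and only if \eqref{eq:ybe} holds.
\end{proof}

\begin{ex}\label{ex:std}
Let $\A$ be a finite direct sum of algebras $M_k(\mathcal Z_k)$, where each $\mathcal Z_k$ is commutative. Let $\mathcal D$ be the subalgebra of diagonal matrices, and $J_0$ any bounded real linear operator on $\fu\cap\mathcal D$. Define
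\[
Jx=\ii(x_+-x_-)+J_0x_0,\quad\forall\,x\in\fu.
\]
The graph $\fb$ is the sum of the strictly upper triangular matrices and a real subspace of $\mathcal D$. So it is a subalgebra, and $J$ satisfies \eqref{eq:ybe}. For $\A=M_n$ and $J_0=0$, we have $\fb=\ft_n$, and $\|J\|\leq\frac2\pi(\log n+2)$ by \eqref{eq:trunc}.
\end{ex}

\begin{pro}\label{pro:int}
If $J$ is a bounded solution of \eqref{eq:ybe}, then $\A$ has a factorization $s$ with $\kappa(s)\leq\frac12(1+\|J\|)$.
\end{pro}

\begin{proof}
The subalgebra $\fb$ is closed and complemented. So it is the Lie algebra of a connected Banach Lie group $G$, injectively immersed in the invertible group of $\A$; see \cite[Chapter III, \S6]{Bo}. Define
\[
\Phi:G\to P(\A),\qquad\Phi(b)=b^*b.
\]
Its derivative at $1$ is the isomorphism $Jx+\ii x\mapsto2\ii x$, whose inverse has norm at most $\frac12(1+\|J\|)$. Since $\Phi(cb)=b^*\Phi(c)b$, the map $\Phi$ is a local diffeomorphism.

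The image of $\Phi$ contains a Thompson ball of some radius $\delta>0$ around $1$. The maps $p\mapsto b^*pb$ are isometries, so the image contains the $\delta$-ball around each of its points. It is therefore open and closed, and $\Phi$ is surjective. The subgroup $\Gamma=\Phi^{-1}(1)$ is discrete in $G$, and the fibers of $\Phi$ are the cosets $\Gamma b$. Hence $\Phi$ is a covering map. As $P(\A)$ is convex and $G$ is connected, $\Phi$ is a diffeomorphism.

Put $s=\Phi^{-1}$. For $b=s(p)$, we have $s(q)s(p)^{-1}=s((b^*)^{-1}qb^{-1})$. By the invariance of $d$ and \eqref{eq:dloc}, $\kappa(s)$ is the norm of the derivative of $s$ at $1$.
\end{proof}

\begin{thm}\label{thm:rb}
Let $\A$ be a unital $C^*$-algebra with $n(\A)\geq n\geq3$. Then every bounded solution $J$ of \eqref{eq:ybe} satisfies
\[
\|J\|\geq\frac2\pi\big(\log n-12\log\log n-14\big).
\]
In particular, if $\A$ is not subhomogeneous, then it has no Rota-Baxter operator of Iwasawa type, and $\fu$ has no closed complementary real Lie subalgebra in $\A$.
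\end{thm}

\begin{proof}
By Proposition \ref{pro:int}, $\|J\|\geq2\kappa(\A)-1$. The proof of Theorem \ref{thm:alg} bounds $\kappa(\A)$ below by the right hand side of \eqref{eq:main}, and $1\leq\frac4\pi$. The last assertion follows by letting $n\to\infty$ and using Proposition \ref{pro:dict}.
\end{proof}

By Example \ref{ex:std}, the constant $\frac2\pi$ is sharp.

\begin{rmk}
If $\A$ has a faithful tracial state $\varphi$, then $\mathrm{Im}\,\varphi(xy)$ is a weakly nondegenerate invariant symmetric form on $\A$, and $\fu$ is isotropic. For $M_n$, adding the subalgebra $\ft_n$ gives the Manin triple of \cite{LW}. Theorem \ref{thm:rb} shows that, unless $\A$ is subhomogeneous, no closed subalgebra completes $(\A,\fu)$ to a Manin triple.
\end{rmk}

\subsection{Complex structures and von Neumann algebras}

A {\bf left invariant complex structure} on $U(\A)$ is a left invariant almost complex structure with vanishing Nijenhuis tensor. Its value at the identity is a bounded operator $J$ on $\fu$ with $J^2=-\id$, and the Nijenhuis condition is exactly \eqref{eq:ybe}. So Theorem \ref{thm:rb} has the following consequence.

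\begin{cor}\label{cor:cx}
If $U(\A)$ has a left invariant complex structure, then $\A$ is subhomogeneous. In particular, there is no such structure when $\A$ is the algebra of bounded operators on an infinite dimensional Hilbert space, or any infinite dimensional simple unital $C^*$-algebra.
\end{cor}

We conclude with the converse statements for von Neumann algebras. We do not claim them for general subhomogeneous $C^*$-algebras.

\begin{thm}\label{thm:vn}
Let $\M$ be a von Neumann algebra.
\begin{itemize}
\item[\rm(i)] $\M$ has a Rota-Baxter operator of Iwasawa type if and only if it is a finite direct sum of algebras $M_k(\mathcal Z_k)$ with $\mathcal Z_k$ commutative.
\item[\rm(ii)] $U(\M)$ has a left invariant complex structure if and only if $\M$ is of this form and $\dim_{\CC}\M$ is even or infinite.
\end{itemize}
\end{thm}

\begin{proof}
By the type decomposition, $\M$ is subhomogeneous exactly when it has the form in (i). So (i) follows from Theorem \ref{thm:rb} and Example \ref{ex:std}. The necessity in (ii) follows from Corollary \ref{cor:cx} and the equality $\dim_{\RR}\fu=\dim_{\CC}\M$.

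Conversely, the operator $J$ in Example \ref{ex:std} satisfies $J^2=-\id$ whenever $J_0^2=-\id$. So it suffices to show that the self-adjoint part $\mathcal D_{sa}$ of the diagonal algebra is isomorphic to the square of a real Banach space. If $\M$ is finite dimensional, this holds because $k^2\equiv k$ modulo $2$ gives $\dim\mathcal D\equiv\dim\M$ modulo $2$.

Suppose that $\M$ is infinite dimensional. We pair off the minimal projections of $\mathcal D$ and apply Maharam's classification of measure algebras \cite{Mah} to its diffuse part. This shows that $\mathcal D$ is isomorphic to $\mathcal E\oplus\mathcal E$ or to $\mathcal E\oplus\mathcal E\oplus\CC$, for an infinite dimensional commutative von Neumann algebra $\mathcal E$. The space $\mathcal E_{sa}$ contains a copy of $\ell^\infty$, which is complemented because $\ell^\infty$ is injective. Hence $\mathcal E_{sa}\oplus\RR\cong\mathcal E_{sa}$, and in both cases $\mathcal D_{sa}\cong\mathcal E_{sa}\oplus\mathcal E_{sa}$.
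\end{proof}

\end{document}
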